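# A short proof of the Kumar–Littelmann quantum Frobenius splitting theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar and Littelmann lifted the Frobenius splitting of $G/B$, and the stronger splitting twisted by $\mathcal L(-2(p-1)\rho)$, to the cohomology of quantum groups at roots of unity. We obtain both lifts from a single map, by evaluating at the two ends of the negative part of the small quantum group. The proof works in every cohomological degree and over every base ring. It needs no commutation formulas for monomials, no Steinberg module and no quantum Serre vanishing.

## 1. The theorem

Let $\mathfrak g$ be a complex semisimple Lie algebra with weight lattice $\Lambda$ and simple roots $\alpha_i$. Write $\mu_i=\langle\mu,\alpha_i^\vee\rangle$. Let $\ell>1$ be odd, and prime to $3$ if $\mathfrak g$ has a factor $G_2$. Let $\xi$ be a primitive $\ell$-th root of unity, $\mathbb K=\mathbb Q(\xi)$, and $R$ any commutative $\mathbb Z[\xi]$-algebra.

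Let $U=U^+U^0U^-$ be Lusztig's divided power quantum group at $\xi$ over $R$, with coproduct $\Delta x=\sum x_1\otimes x_2$, antipode $S$ and counit $\varepsilon$ as in [KL]. Put $U_{\mathfrak b}=U^+U^0$. Let $\bar U$ be Kostant's form of the enveloping algebra over $R$. A bar always denotes the classical counterpart of an object.

Lusztig [L1, §8] constructed a Hopf algebra map $\mathrm{Fr}:U\to\bar U$ and algebra maps $\mathrm{Fr}':\bar U^\pm\to U^\pm$ with
$$\mathrm{Fr}\,K_i=1,\qquad \mathrm{Fr}\,F_i^{(m)}=\bar F_i^{(m/\ell)}\ \ (0\text{ if }\ell\nmid m),\qquad \mathrm{Fr}'\,\bar F_i^{(m)}=F_i^{(\ell m)},$$
and likewise for $E_i$.

A *weight module* is a $\Lambda$-graded module on whose $\lambda$-part $U^0$ acts by the usual character $\chi_\lambda$. We also write $\chi_\lambda$ for the rank one $U_{\mathfrak b}$-module of weight $\lambda$. A weight module is *integrable* if it is a sum of submodules with finitely many weights. Let $\mathcal C(\mathfrak b)$ and $\mathcal C(\mathfrak g)$ be the categories of integrable $U_{\mathfrak b}$- and $U$-modules. These are the categories of [KL]: the elements $K_i^\ell-1$ kill all weight modules, and integrability is equivalent to local nilpotence of the divided powers by (S4) below.

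For $N\in\mathcal C(\mathfrak b)$, let $H^0(N)$ be the largest integrable submodule of $\operatorname{Hom}_{U_{\mathfrak b}}(U,N)$, where $(xf)(y)=f(yx)$. Its elements are determined by their restrictions to $U^-$. Let $H^n$ be the right derived functors of $H^0$. The product $H^0(N)\otimes H^0(N')\to H^0(N\otimes N')$ is $(g\cdot f)(x)=\sum g(x_1)\otimes f(x_2)$.

There are two exact functors between classical and quantum modules.

* The *twist* $M^{\mathrm{Fr}}$ is the pullback of $M$ by $\mathrm{Fr}$. It has $M_\lambda$ in weight $\ell\lambda$.
* The *contraction* $N^c=\bigoplus_\lambda N_{\ell\lambda}$ has $N_{\ell\lambda}$ in weight $\lambda$, and $\bar U^+$ acts through $\mathrm{Fr}'$. If $N$ is a $U$-module, so does $\bar U^-$, and $N^c$ is a $\bar U$-module (Lemma 1).

Clearly $(M^{\mathrm{Fr}})^c=M$. Finally put
$$\gamma=-2(\ell-1)\rho,\qquad F_o=F_{\beta_r}^{(\ell-1)}\cdots F_{\beta_1}^{(\ell-1)},$$
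where the $F_{\beta_j}$ are Lusztig's root vectors for a reduced word of the longest Weyl group element $w_0$. The element $F_o$ has degree $\gamma$. We identify $\chi_\gamma\otimes M^{\mathrm{Fr}}$ with $M$ as an $R$-module.

**Theorem A** ([KL, 2.3, 3.8, 3.9, 4.7, 4.10, 4.11]). *For $M\in\bar{\mathcal C}(\mathfrak b)$, $N\in\mathcal C(\mathfrak b)$ and $n\ge0$ there are natural maps, compatible with base change,*
$$\begin{aligned}
\mathrm{Fr}^*&:\ \bar H^n(M)^{\mathrm{Fr}}\to H^n(M^{\mathrm{Fr}}),\\
\mathrm{Fr}'^*&:\ H^n(N)^c\to\bar H^n(N^c),\\
\mathrm{Fr}'^*_\gamma&:\ H^n(\chi_\gamma\otimes M^{\mathrm{Fr}})^c\to\bar H^n(M),
\end{aligned}$$
*with the following properties.*

(a) *The first is $U$-linear and the other two are $\bar U$-linear. For $n=0$ and $a\in\bar U^-$,*
$$\mathrm{Fr}^*f=f\circ\mathrm{Fr},\qquad(\mathrm{Fr}'^*f)(a)=f(\mathrm{Fr}'a),\qquad(\mathrm{Fr}'^*_\gamma f)(a)=f(F_o\,\mathrm{Fr}'a).$$

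(b) $\mathrm{Fr}'^*\circ\mathrm{Fr}^*=\mathrm{id}$.

(c) *There is $\sigma\in H^0(\chi_\gamma)$ of weight $0$ with $\sigma(F_o)=1$. For every such $\sigma$,*
$$\mathrm{Fr}'^*_\gamma\circ m_\sigma\circ\mathrm{Fr}^*=\mathrm{id},$$
*where $m_\sigma:H^n(N)\to H^n(\chi_\gamma\otimes N)$ is the morphism of $\delta$-functors extending $f\mapsto\sigma\cdot f$.*

In [KL] the theorem is stated with $V^{\mathrm{Fr}'}$ in place of $V^c$. This is all of $V$, with a classical Borel subalgebra acting through $\mathrm{Fr}'$. It is the direct sum of $V^c$ and the submodule formed by the other weight spaces. To recover that formulation, extend our maps by zero and include $N^c$ in $N^{\mathrm{Fr}'}$. The section $\sigma_o$ of [KL] is one of the $\sigma$ in (c).

Now let $\ell=p$ be prime. Let $G\supset B\supset T$ be the corresponding simply connected group, Borel subgroup and torus over an algebraically closed field $k$ of characteristic $p$. Put $X=G/B$ and $\mathcal L(\lambda)=G\times_B\chi_\lambda$, and let $\mathsf F$ be the absolute Frobenius of $X$.

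**Theorem B** ([KL, 6.4, 6.5, 6.7]). *The maps $\mathrm{Fr}'^*$ and $\mathrm{Fr}'^*_\gamma$ induce $\mathcal O_X$-linear maps*
$$\phi:\mathsf F_*\mathcal O_X\to\mathcal O_X,\qquad\tau:\mathsf F_*\mathcal L(\gamma)\to\mathcal O_X$$
*with $\phi(1)=\tau(\sigma)=1$. The splitting $\phi$ is $B$-canonical. It compatibly splits every subscheme obtained from Schubert and opposite Schubert varieties by unions, intersections and passage to irreducible components. In particular, these subschemes are reduced.*

Sections 7–9 of [KL] repeat the construction for $G/B\times G/B$, Bott–Samelson varieties and parabolic subgroups. We do not treat those variants.

## 2. Earlier proofs, and what is new

The splittings in Theorem B were first found geometrically, by Mehta–Ramanathan and Ramanan–Ramanathan. Canonical splittings are due to Mathieu. See [BK] for these results, whose proofs do not give Theorem A.

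The proof of Theorem A in [KL] uses:

* a formula for commuting $E_i^{(m)}$ past an arbitrary monomial, applied in two long computations (3.3–3.7 and 4.4);
* a further lemma for commuting $E_i^{(\ell m)}$ past $F_o$ (4.5);
* the structure of the Steinberg module (4.5 and 4.10);
* inductively built maps between resolutions (2.3 and 3.8);
* the quantum Serre vanishing theorem (4.8).

The untwisted half has since been simplified. Building on Littelmann [Li], McGerty [Mc, Prop. 3.4] showed in a few lines that every weight module can be contracted. Lemma 1 below is his result, with his proof. Gros and Kaneda [GK1] used contraction to give a simpler, $G$-equivariant version of [KL] in characteristic $p$. In [GK2] they realised the quantum contraction by an algebra map. For the twisted map, [GK1, 3.7] still follows the commutation argument of [KL, 4.5]. These are the simplest treatments I know.

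What is new here is a proof of the twisted half, which was the harder one, that is about as short as the proof of the untwisted half.

1. **One map gives both splittings.** The twisted map does not exist for general $N$, which is why [KL] needs Serre vanishing (their Remark 4.14(a)). We factor it through a map $\Psi$ that exists for every $N$, and so extends formally to higher cohomology.
2. **Equivariance becomes a weight count** (Lemma 2). The only commutation in that lemma is $[E_i,F_i]=0$ on a vector of weight zero.
3. **The section $\sigma$ is given by a formula** (Lemma 3). As a by-product, §6 answers the question in [KL, Remark 4.12(b)] for this section.

Two classical ideas are used. Our functor $Z$ is the quantum form of induction from $B$ to $G_1B$, familiar from the Andersen–Haboush proof of Kempf's theorem. In characteristic $p$, the case $M=k$ of Lemma 2 also follows from the duality in [J, II.9.2]. The projection in Lemma 3 is the one in the Larson–Sweedler theorem on Hopf modules [LS]. We prove what we need of both.

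## 3. Standard facts

We use the following foundational results, and no result of [KL].

**(S1) Relations** [L1, 6.7; L2, 31.1.3]. Multiplication $U^+\otimes U^0\otimes U^-\to U$ is bijective. For $i\ne j$, the elements $E_i^{(a)}$ and $F_j^{(b)}$ commute. On vectors of weight $\mu$,
$$E_i^{(a)}F_i^{(b)}=\sum_{t\ge0}\begin{bmatrix}a-b+\mu_i\\ t\end{bmatrix}_iF_i^{(b-t)}E_i^{(a-t)},\tag{1}$$
and the same holds with $E,F$ exchanged and $\mu_i$ replaced by $-\mu_i$. A $\Lambda$-graded module with graded actions of $U^+$ and $U^-$ satisfying these relations is a weight $U$-module. All this holds for $\bar U$, with ordinary binomial coefficients.

**(S2) The quantum Lucas rule** [L2, 34.1.2]. For $a\in\mathbb Z$, the coefficient $\left[{\ell a\atop t}\right]_i$ is $\binom a{t/\ell}$ if $\ell\mid t$, and $0$ otherwise. Also $F_i^{(\ell a+b)}=F_i^{(\ell a)}F_i^{(b)}=F_i^{(b)}F_i^{(\ell a)}$ for $a\geq 0$ and $0\le b<\ell$, and likewise for $E_i$.

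**(S3) PBW bases** [L1, 6.7, 8.3; L2, 41.1.4]. For any reduced word $(i_1,\dots,i_r)$ of $w_0$, the monomials $F_{\beta_r}^{(c_r)}\cdots F_{\beta_1}^{(c_1)}$ form a basis of $U^-$, and $F_{\beta_1}=F_{i_1}$. Over $\mathbb K$, those with all $c_j<\ell$ span the subalgebra generated by the $F_i$.

**(S4) Weyl modules** [APW, 1.20; L2, 14.3.2, 14.4.11]. For dominant $\lambda$, the quotient
$$V(\lambda)=U^-\Big/\sum_i\sum_{m>\lambda_i}U^-F_i^{(m)}$$
is free of finite rank over $R$. It is a $U$-module in which the class $v$ of $1$ is a highest weight vector of weight $\lambda$.

**(S5) Reciprocity** [APW, §2]. The categories above have enough injectives. For $V\in\mathcal C(\mathfrak g)$, each $U_{\mathfrak b}$-map $e:V\to N$ gives a $U$-map $V\to H^0(N)$, namely $v\mapsto(x\mapsto e(xv))$. The same holds for $\bar U$.

**(S6) Universality** [H, III.1.3A]. Let $A^\bullet,C^\bullet$ be $\delta$-functors on an abelian category with enough injectives. If $A^n$ vanishes on injectives for $n>0$, then every natural map $A^0\to C^0$ extends uniquely to a morphism of $\delta$-functors.

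## 4. Proof of Theorem A

### 4.1. Two subalgebras

Let $u\subset U^-$ be the span of the PBW monomials with all exponents less than $\ell$. Put
$$P=U_{\mathfrak b}\,u\cong U_{\mathfrak b}\otimes u.$$
Over $\mathbb K$, the algebra $u$ is generated by the $F_i$, and $F_iU_{\mathfrak b}\subset U_{\mathfrak b}F_i+U_{\mathfrak b}$. So $P$ is the subalgebra generated by $U_{\mathfrak b}$ and the $F_i$, and $S(P)=P$. Over $\mathbb Z[\xi]$, the modules $u$ and $P$ are the intersections of their $\mathbb K$-forms with $U$. Hence over $\mathbb Z[\xi]$, and so over every $R$, both are subalgebras and $S(P)=P$.

Consider the algebra map $D=(\mathrm{id}\otimes\mathrm{Fr})\Delta:U\to U\otimes\bar U$, written $Dx=\sum x'\otimes x''$. The coproduct of a divided power is
$$\Delta F_i^{(m)}=\sum_{a+b=m}\xi^{-d_iab}\,F_i^{(a)}\otimes K_i^{-a}F_i^{(b)},\tag{2}$$
where the $d_i$ symmetrise the Cartan matrix. Therefore $DF_i^{(m)}=\sum_bF_i^{(m-\ell b)}\otimes\bar F_i^{(b)}$. It follows that
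$$Dy=y\otimes1\quad(y\in u),\qquad D(\mathrm{Fr}'a)=\sum\mathrm{Fr}'(a_1)\otimes a_2\quad(a\in\bar U^-),\tag{3}$$
since both identities can be checked over $\mathbb K$ on algebra generators.

For $N\in\mathcal C(\mathfrak b)$, define the $P$-module
$$Z(N)=\operatorname{Hom}_{U_{\mathfrak b}}(P,N)\cong\operatorname{Hom}_R(u,N),\qquad(xf)(y)=f(yx).$$
Since $u$ is free of finite rank, $Z$ is exact and $Z(N)$ is a weight module. An element $f$ has weight $\mu$ if $f(u_\nu)\subset N_{\mu+\nu}$ for all $\nu$. For any $f$, the set $f(u)$ lies in a submodule $N'$ with finitely many weights. Then $f\in Z(N')$, which also has finitely many weights. Thus $Z$ is an exact functor from $\mathcal C(\mathfrak b)$ to itself.

### 4.2. Three lemmas

**Lemma 1** (Littelmann, McGerty). *If $V\in\mathcal C(\mathfrak g)$, then $V^c\in\bar{\mathcal C}(\mathfrak g)$.*

*Proof.* In the relations of (S1), replace $a,b,\mu$ by $\ell a,\ell b,\ell\mu$. By (S2), only the terms with $t=\ell s$ survive, and their coefficient in (1) is $\binom{a-b+\mu_i}{s}$. These are the relations of $\bar U$. Integrability is clear. ∎

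**Lemma 2.** *For $M\in\bar{\mathcal C}(\mathfrak b)$, the evaluation*
$$\mathrm{ev}_{F_o}:Z(\chi_\gamma\otimes M^{\mathrm{Fr}})\to M^{\mathrm{Fr}},\qquad f\mapsto f(F_o),$$
*is $U_{\mathfrak b}$-linear.*

*Proof.* First let $M$ be the trivial module $R$. The module $Z=Z(\chi_\gamma)\cong u^*$ is obtained by base change from a free $\mathbb Z[\xi]$-module, so we may take $R=\mathbb K$.

We have $Z_\mu=(u_{\gamma-\mu})^*$. So the weights of $Z$, with multiplicity, are the sums $-\sum c_j\beta_j$ with $0\le c_j<\ell$. Since $\alpha_i$ is simple, we see that:

* $0$ is the highest weight;
* $Z_0$ and $Z_{-\alpha_i}$ are lines;
* $Z_{-m\alpha_i}=0$ for $m\ge\ell$.

The form $\mathrm{ev}_{F_o}$ vanishes on all nonzero weights. It therefore suffices to show that $E_i^{(m)}Z_{-m\alpha_i}=0$ for $m\ge1$. For $m\ge\ell$ the weight space is zero. For $m<\ell$, the element $E_i^{(m)}$ is a multiple of $E_i^m$, so it suffices to treat $m=1$.

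Let $f\in Z_0$ satisfy $f(F_o)=1$. The space $u_\gamma$ is a line, and $w_0$ has a reduced word beginning with $i$. So (S3) gives $F_o=yF_i$ for some $y\in u$. Then $(F_if)(y)=1$, so $F_if$ spans $Z_{-\alpha_i}$. As $f$ has the highest weight $0$,
$$E_iF_if=F_iE_if=0.$$
This proves the case $M=R$.

For general $M$, note that $D(P)\subset P\otimes\bar U_{\mathfrak b}$ by (3). Since $D$ is multiplicative, there is a $U_{\mathfrak b}$-linear map
$$Z(\chi_\gamma)\otimes M^{\mathrm{Fr}}\to Z(\chi_\gamma\otimes M^{\mathrm{Fr}}),\qquad f\otimes m\mapsto\Big(x\mapsto\sum f(x')\otimes x''m\Big).$$
By (3), the image of $f\otimes m$ sends $y\in u$ to $f(y)\otimes m$. So this map is the canonical bijection $u^*\otimes M\to\operatorname{Hom}_R(u,M)$. It identifies $\mathrm{ev}_{F_o}$ with $\mathrm{ev}_{F_o}\otimes\mathrm{id}$, which is linear by the first case. ∎

**Lemma 3.** *There is $\sigma\in H^0(\chi_\gamma)$ of weight $0$ with $\sigma(F_o)=1$. It can be chosen to vanish on $F_i^{(m)}U^0U^-$ for all $i$ and all $m\ge\ell$.*

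*Proof.* Define a degree-preserving linear map
$$\pi:U^-\to U^-,\qquad\pi(x)=\sum x'\,\mathrm{Fr}'(\bar Sx'').$$
By (3), we have $\pi(F_o)=F_o$, and for $a\in\bar U^-$,
$$\pi(x\,\mathrm{Fr}'a)=\sum x'\,\mathrm{Fr}'\big(a_1\,\bar S(a_2)\,\bar S(x'')\big)=\varepsilon(a)\pi(x).$$
By (S2), $\pi$ therefore kills $U^-F_i^{(m)}$ for $m\ge\ell$.

Let $\theta(xv)$ be the coefficient of $F_o$ in the PBW expansion of $\pi(x)$. By (S4), this is a well-defined linear form on $V(-\gamma)$. It has weight $0$, and $\theta(F_ov)=1$. Apply (S5) to the map $V(-\gamma)^*\to\chi_\gamma$ given by evaluation at $v$. The image of $\theta$ is the weight zero element
$$\sigma\in H^0(\chi_\gamma),\qquad\sigma(x)=\theta(S(x)v).$$
It has the required vanishing, because $S(F_i^{(m)}U^0U^-)v\subset U^-F_i^{(m)}v$.

The degree $\gamma$ part of $P$ is $U^0F_o$, so $S^{-1}(F_o)=hF_o$ for some $h\in U^0$. Then
$$1=\theta(F_ov)=\theta\big(S(F_o)S(h)v\big)=\chi_{-\gamma}(Sh)\,\sigma(F_o).$$
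Thus $\sigma(F_o)$ is a unit, and we rescale $\sigma$. ∎

### 4.3. The three maps

Apply (S5) to evaluation at $1$, viewed as a map $\bar H^0(M)^{\mathrm{Fr}}\to M^{\mathrm{Fr}}$. This gives the $U$-map $\mathrm{Fr}^*f=f\circ\mathrm{Fr}$. Since twisting is exact, (S6) extends it to all degrees.

Restriction from $U$ to $P$ is a $U_{\mathfrak b}$-map $H^0(N)\to Z(N)$. Contract it. The source becomes a $\bar U$-module by Lemma 1, so (S5) gives a natural $\bar U$-map
$$\Psi:H^0(N)^c\to\bar H^0(Z(N)^c),\qquad(\Psi f)(a)(y)=f(y\,\mathrm{Fr}'a)\quad(a\in\bar U^-,\ y\in u).$$
Since contraction and $Z$ are exact, (S6) extends it to $\bar U$-maps
$$\Psi:H^n(N)^c\to\bar H^n(Z(N)^c).$$

Evaluation at $1$ is a $U_{\mathfrak b}$-map $Z(N)\to N$. When $N=\chi_\gamma\otimes M^{\mathrm{Fr}}$, evaluation at $F_o$ is a $U_{\mathfrak b}$-map $Z(N)\to M^{\mathrm{Fr}}$ by Lemma 2. Define
$$\mathrm{Fr}'^*=\bar H^n(\mathrm{ev}_1^{\,c})\circ\Psi,\qquad\mathrm{Fr}'^*_\gamma=\bar H^n(\mathrm{ev}_{F_o}^{\,c})\circ\Psi.$$
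These maps are natural and satisfy (a).

For $R\to R'$, the base change map is the composite
$$H_R^n(N)\to H_R^n(R'\otimes N)\cong H_{R'}^n(R'\otimes N).$$
The second arrow is the usual isomorphism of $\delta$-functors on modules over $R'$, which is the identity in degree $0$ (cf. [APW, §3]). The maps $\mathrm{Fr}^*$ and $\Psi$ commute with the first arrow by naturality. They commute with the second by uniqueness in (S6), because their degree zero formulas do not depend on the ground ring. The same is true of $Z$ and the two evaluations, so all three maps are compatible with base change.

### 4.4. The splitting identities

Let $L\in\bar{\mathcal C}(\mathfrak b)$, and let $(\Phi,y,N)$ be either
$$(\mathrm{Fr}'^*,\ 1,\ L^{\mathrm{Fr}})\qquad\text{or}\qquad(\mathrm{Fr}'^*_\gamma,\ F_o,\ \chi_\gamma\otimes L^{\mathrm{Fr}}).$$
For $g\in H^0(N)^c$ and $f\in\bar H^0(M)$, we have the projection formula
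$$\Phi(g\cdot\mathrm{Fr}^*f)=\Phi(g)\cdot f.\tag{4}$$
Indeed, by (3), both sides send $a\in\bar U^-$ to $\sum g(y\,\mathrm{Fr}'a_1)\otimes f(a_2)$.

Take $L=R$, and write $1$ for the counit, viewed in $H^0(R)$ or $\bar H^0(R)$. Clearly $\mathrm{Fr}'^*(1)=1$. Any $\sigma$ as in (c) vanishes on $U^-$ outside degree $\gamma$. Hence $\sigma(F_o\,\mathrm{Fr}'a)=\varepsilon(a)$, that is, $\mathrm{Fr}'^*_\gamma(\sigma)=1$. Such a $\sigma$ exists by Lemma 3.

So (4), with $g=1$ and with $g=\sigma$, proves (b) and (c) in degree $0$. Both composites are endomorphisms of the $\delta$-functor $\bar H^\bullet$, regarded as taking values in $R$-modules. By uniqueness in (S6), they are the identity in every degree. This proves Theorem A. ∎

## 5. Proof of Theorem B

Take $R=\mathbb F_p$, with $\xi\mapsto1$. The $K_i$ then act trivially on weight modules, and $U/(K_i-1)=\bar U$ is the distribution algebra of $G_{\mathbb F_p}$. Its integrable modules are the rational modules [L1, 8.15; J, II.1.12, II.1.20]. So $H^0(\chi_\lambda)$ and $\bar H^0(\chi_\lambda)$ are both identified with
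$$\{f\in\mathbb F_p[G]:f(bg)=\lambda(b)f(g)\},$$
with the usual product. This is the $\mathbb F_p$-form of $\Gamma_\lambda=H^0(X,\mathcal L(\lambda))$. The map $\mathrm{Fr}$ agrees on generators with the map induced by the Frobenius endomorphism of $G_{\mathbb F_p}$. Hence $\mathrm{Fr}^*f=f^p$.

Extend $\mathrm{Fr}'^*$ and $\mathrm{Fr}'^*_\gamma$ by zero on weights outside $p\Lambda$, and extend scalars to $k$ using $z\mapsto z^{1/p}$. We obtain additive maps $\phi:\Gamma_{p\lambda}\to\Gamma_\lambda$ and $\tau:\Gamma_{\gamma+p\lambda}\to\Gamma_\lambda$ with $\phi(1)=\tau(\sigma)=1$. By (4), each $\Phi\in\{\phi,\tau\}$ satisfies
$$\Phi(gf^p)=\Phi(g)f.\tag{5}$$
By Theorem A(a), $\phi$ sends weight $p\mu$ to weight $\mu$, and
$$\phi\circ E_i^{(pm)}=E_i^{(m)}\circ\phi,\qquad\phi\circ F_i^{(pm)}=F_i^{(m)}\circ\phi.\tag{6}$$

**Passage to sheaves.** Let $s$ be a rational section of $\mathcal O_X$ or $\mathcal L(\gamma)$ that is regular at $x$. Using a high power of an ample line bundle, write $s=g/f^p$ with global sections $f,g$ and $f(x)\ne0$. Set $\Phi(s)=\Phi(g)/f$.

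If $gf'^p=g'f^p$, then (5) gives $\Phi(g)f'=\Phi(g')f$. So $\Phi(s)$ is a well-defined rational function, regular wherever $s$ is. Taking common denominators shows that $\Phi$ is additive, and (5) gives $\Phi(h^ps)=h\Phi(s)$ for rational functions $h$. These are the required maps of sheaves.

**Schubert varieties.** Let $B'$ be $B$ or its opposite, and let $Y=\overline{B'wB/B}$. Let $I_\lambda\subset\Gamma_\lambda$ be the space of sections vanishing on $Y$.

Weight vectors in $\Gamma_\lambda$ of weight other than $w\lambda$ vanish at $wB$. If $\Gamma_\lambda\neq0$, its extremal weight space of weight $w\lambda$ is a line, spanned by a section that does not vanish at $wB$. So $I_\lambda$ is the largest $B'$-submodule of $\Gamma_\lambda$ without the weight $w\lambda$.

By (6), $\phi(I_{p\lambda})$ is a $B'$-submodule, and it does not have the weight $w\lambda$. Hence $\phi(I_{p\lambda})\subset I_\lambda$, and $Y$ is compatibly split. Compatibly split subschemes are reduced, and the class of such subschemes is closed under unions, intersections and irreducible components [BK, 1.2.1].

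**Canonicity.** Let $x_i(z)=\sum_mz^mE_i^{(m)}$ be the simple root subgroups. By definition, $\phi$ is $B$-canonical if it commutes with $T$ and, for each $i$,
$$x_i(z)\,\phi\big(x_i(-z)g\big)=\sum_{m<p}\phi_m(z^mg)$$
for some $\mathcal O_X$-linear maps $\phi_m:\mathsf F_*\mathcal O_X\to\mathcal O_X$.

The first condition holds because $\phi$ divides weights by $p$ and takes $p$-th roots of scalars. For the second, (S2) gives
$$x_i(-z)=\Big(\sum_n(-z)^{pn}E_i^{(pn)}\Big)\Big(\sum_{m<p}(-z)^mE_i^{(m)}\Big).$$
By (6), the required identity holds with $\phi_m=(-1)^m\phi\circ E_i^{(m)}$. For $m<p$ we have $E_i^{(m)}=E_i^m/m!$, and $E_i$ is a derivation. So $\phi_m$ satisfies (5), and passes to sheaves as above. ∎

## 6. A complement

This section is not needed for Theorems A and B. Kumar and Littelmann ask whether $\mathrm{Fr}'^*_\gamma\circ m_\sigma$ equals their degree zero map $\mathrm{Fr}'^*$ [KL, Remark 4.12(b)].

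**Proposition.** *For $\sigma$ as in Lemma 3, with the stated vanishing, $\mathrm{Fr}'^*_\gamma\circ m_\sigma=\mathrm{Fr}'^*$ on $H^0(M^{\mathrm{Fr}})^c$. In particular, $\tau(\sigma g)=\phi(g)$ in Theorem B.*

*Proof.* Over $\mathbb K$, we have $[F_i^{(\ell)},u]\subset u$ [L1, 8.5]. For degree reasons, $F_o$ therefore commutes with $\mathrm{Fr}'(\bar U^-)$, and this persists over $R$.

Put $Q=(\sigma\otimes\mathrm{id})\Delta$, so that $\sigma\cdot g=g\circ Q$. Let $x=F_i^{(\ell m)}$ and $z\in F_oU^-$. The Hopf identity $1\otimes x=\sum(Sx_1\otimes1)\Delta x_2$ gives
$$x\,Q(z)=\sum(\sigma\otimes\mathrm{id})\big((Sx_1\otimes1)\,\Delta(x_2z)\big).$$
Expand $\Delta x$ by (2), with $x_1=F_i^{(j)}$. The terms with $j\ge\ell$ vanish by Lemma 3. Those with $0<j<\ell$ vanish because $F_i^{(\ell-j)}F_o=0$. Hence $x\,Q(z)=Q(xz)$.

It follows that $Q(F_o\,\mathrm{Fr}'a)=\mathrm{Fr}'(a)\,Q(F_o)$ for $a\in\bar U^-$. Since $\sigma$ has weight $0$ and $\sigma(F_o)=1$, the element $Q(F_o)$ is a monomial in the $K_i^{-1}$. It acts trivially on $H^0(M^{\mathrm{Fr}})^c$. Thus $(\sigma\cdot g)(F_o\,\mathrm{Fr}'a)=g(\mathrm{Fr}'a)$. ∎
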